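\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\True}{\mathsf{t}}
\newcommand{\False}{\mathsf{f}}
\newcommand{\Neither}{\mathsf{n}}
\newcommand{\Both}{\mathsf{b}}
\newcommand{\dmneg}{\mathord{-}}
\newcommand{\dual}{\partial}
\newcommand{\tuple}{\overline}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\Clo}[1]{\mathrm{Clo}(#1)}
\newcommand{\DMA}{\mathsf{DMA}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DM}{\mathrm{DM}_{4}}
\newcommand{\DMalg}{\mathbf{DM}_{\mathbf{4}}}
\newcommand{\Btwo}{\mathrm{B}_{2}}
\newcommand{\Kthree}{\mathrm{K}_{3}}
\newcommand{\Pthree}{\mathrm{P}_{3}}
\newcommand{\dualK}{\partial_{\mathrm{K}}}
\newcommand{\mnh}{\mathrm{mnh}^{2}}
\newcommand{\mhnp}{\mathrm{mhnp}^{3}}
\newcommand{\mnp}{\mathrm{mnp}^{3}}
\newcommand{\Deltanb}{\Delta_{\pair{\Neither}{\Both}}}
\newcommand{\idbton}{\mathrm{id}_{\Both\mapsto\Neither}}
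\newcommand{\idntob}{\mathrm{id}_{\Neither\mapsto\Both}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The three covers of the clone of De~Morgan terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\v{r}enosil's theorem that the clone $\DMA$ of term functions of the four-element De~Morgan algebra has exactly three covers in the lattice of clones. The original proof analyses unary, binary, and ternary functions case by case and is completed by computer. We show that a single De~Morgan term converts every function outside $\DMA$, after a substitution, into one of the three generators. The same term yields the minimal non-harmonious and non-persistent functions. We also give a short derivation of the lattice of clones above $\DMA$ which contain the discriminator.
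\end{abstract}

\maketitle

\section{Introduction}

Belnap--Dunn logic~\cite{belnap,dunn} allows a proposition to be true only~($\True$), false only~($\False$), neither~($\Neither$), or both~($\Both$). Its conjunction, disjunction, negation, and truth constants make these values into the De~Morgan algebra $\DMalg$, and its definable connectives form the clone $\DMA$ of term functions of this algebra. Adding connectives to the logic amounts to passing to a larger clone. The expressive power of various such expansions has been compared by Arieli and Avron~\cite{arieli+avron} and Karpenko~\cite{karpenko}, among others.

P\v{r}enosil~\cite[Theorem~4.7 and Corollary~4.8]{prenosil} determined the smallest proper expansions. He exhibited two binary functions $\mnh_{1}$, $\mnh_{2}$ and a ternary function $\mhnp$ such that every clone strictly above $\DMA$ contains one of them, while none of them is definable over $\DMA$ from another. Thus $\DMA$ has exactly three covers. The purpose of this paper is to prove this theorem briefly and by hand.

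The only earlier proof known to us is the one in~\cite{prenosil}. It treats unary and binary functions which fail to commute with the non-trivial automorphism of $\DMalg$, and then unary, binary, and ternary functions which fail to preserve the information order. Each of these five case analyses produces a list of candidates, which then have to be compared. The last comparisons, and the incomparability of the three covers, are checked by computer through the Baker--Pixley theorem~\cite{baker+pixley}.

Our proof starts from the observation that each of the three generators differs from a term function in only one or two places. We use the term
\begin{align*}
  w(x, y, u) & := y \wedge \dmneg y \wedge (x \vee \dmneg x \vee u),
\end{align*}
which ignores $u$ unless $\{x, y\} = \{\Neither, \Both\}$. When an unknown function is substituted for~$u$, almost all of its values disappear, so there is no need to analyse them. In Section~\ref{sec: terms} we prove this property of $w$, together with the description of $\DMA$ by invariants. In Section~\ref{sec: covers} we apply $w$ once to a binary and once to a ternary function, and we separate the resulting clones by explicit relations. Nothing is assumed beyond the definitions. Along the way we recover the theorems of~\cite{prenosil} on non-harmonious and non-persistent clones, the latter with three functions in place of five.

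Several ingredients come from~\cite{prenosil}: the functions themselves, the division into a non-harmonious and a non-persistent case, the idea of reducing the arity by substitution, and the device of conjoining $g(x, y, z)$ with $g(\True, y, z)$. A term equivalent to $w$ also occurs there, at the end of the proof of Theorem~4.3, where it is applied to one particular function produced by the case analysis. Our contribution is to apply it to arbitrary functions, in both cases, which removes the case analyses and the computer search.

Finally, Section~\ref{sec: discriminator} derives the other result of~\cite{prenosil} on the shape of the lattice above $\DMA$, namely the list of clones containing the discriminator. This section does not depend on Sections~\ref{sec: terms} and~\ref{sec: covers}, and its method is due to Pixley~\cite{pixley}. We do not revisit the remaining generating sets or the metalogical classification of~\cite{prenosil}.

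\section{Preliminaries}

This section fixes the notation, which follows~\cite{prenosil}. By a \emph{function} we mean an operation of positive finite arity on $\DM := \{\True, \False, \Neither, \Both\}$, with constants regarded as unary functions. A \emph{clone} is a set of functions which contains the projections and is closed under composition. We write $\Clo{\ldots}$ for the clone generated by the listed functions and sets of functions. A function $f$ \emph{preserves} a binary relation $R$ if $\pair{f(\tuple{a})}{f(\tuple{c})} \in R$ whenever $\pair{a_{i}}{c_{i}} \in R$ for all $i$. The functions preserving a given relation form a clone.

The \emph{truth order} $\leq$ has bottom $\False$ and top $\True$, with $\Neither$ and $\Both$ incomparable. It is a distributive lattice order with meet $\wedge$ and join $\vee$. \emph{Negation} $\dmneg$ swaps $\True$ with $\False$ and fixes $\Neither$ and $\Both$. We put
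\begin{align*}
  \DMalg & := \langle \DM, \wedge, \vee, \True, \False, \dmneg \rangle, & \DMA & := \Clo{\wedge, \vee, \True, \False, \dmneg}.
\end{align*}
\emph{Conflation} $\dual$ is the automorphism of $\DMalg$ which swaps $\Neither$ with $\Both$. The \emph{information order} $\sqsubseteq$ has bottom $\Neither$ and top $\Both$, with $\True$ and $\False$ incomparable. It is reversed by $\dual$. Both $\dual$ and $\sqsubseteq$ are extended to tuples componentwise.

Call the elements $\True, \Both$ \emph{true} and the elements $\False, \Both$ \emph{false}. An element is determined by whether it is true and whether it is false. We use the following facts freely.
\begin{itemize}
\item $a \wedge c$ is true iff both $a$ and $c$ are true, and false iff one of them is false. Dually, $a \vee c$ is true iff one of them is true, and false iff both are false.
\item $\dmneg a$ is true iff $a$ is false, and vice versa. Also, $\dual a$ is true iff $a$ is not false.
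\item $a \sqsubseteq c$ iff $c$ is true whenever $a$ is true and $c$ is false whenever $a$ is false.
\item $\Both \wedge a$ is $\Both$ if $a$ is true, and $\False$ otherwise. Likewise, $\Neither \wedge a$ is $\False$ if $a$ is false, and $\Neither$ otherwise.
\end{itemize}

\begin{definition}[Harmony and persistence]
A function $f$ is \emph{harmonious} if $f(\dual \tuple{a}) = \dual f(\tuple{a})$ for all $\tuple{a}$, and \emph{persistent} if it preserves $\sqsubseteq$.
\end{definition}

The harmonious functions form a clone, and so do the persistent ones. The \emph{conflation dual} of $f$ is the function $\dual f(\dual \tuple{x})$. Passing to conflation duals respects composition and persistence, and it fixes exactly the harmonious functions.

\section{Term functions of the algebra \texorpdfstring{$\DMalg$}{DM4}}
\label{sec: terms}

We need two facts about term functions. The first is known, see \cite[Theorem~3.3(iii)]{prenosil} and the functional representation of free De~Morgan algebras by Movsisyan and Aslanyan~\cite{movsisyan+aslanyan}. Its proof is the usual disjunctive normal form argument.

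\begin{lemma}[Normal Form Lemma] \label{normal form}
$\DMA$ consists exactly of the functions which are both harmonious and persistent.
\end{lemma}

\begin{proof}
The generators of $\DMA$ have both properties by the facts listed above. Conversely, let $f$ be harmonious and persistent. For each tuple $\tuple{a}$, the term
\begin{align*}
  m_{\tuple{a}}(\tuple{x}) & := \bigwedge_{a_{i} \text{ true}} x_{i} \;\wedge \bigwedge_{a_{i} \text{ false}} \dmneg x_{i}
\end{align*}
is true iff $\tuple{a} \sqsubseteq \tuple{x}$. Let $g \in \DMA$ be the join of those $m_{\tuple{a}}$ for which $f(\tuple{a})$ is true. (Empty meets are $\True$ and empty joins are $\False$.) Since $f$ is persistent, $f$ and $g$ are true at the same tuples. A harmonious function is false at $\tuple{a}$ iff it is not true at $\dual \tuple{a}$, so $f$ and $g$ are also false at the same tuples. Hence $f = g$.
\end{proof}

The second fact concerns the term $w(x, y, u) = y \wedge \dmneg y \wedge (x \vee \dmneg x \vee u)$.

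\begin{lemma}[Masking Lemma] \label{masking}
For all $x, y, u \in \DM$,
\begin{align*}
  w(x, y, u) & = \begin{cases} y \wedge u & \text{if } \{x, y\} = \{\Neither, \Both\}, \\ y \wedge \dmneg y & \text{otherwise.} \end{cases}
\end{align*}
\end{lemma}

\begin{proof}
If $\{x, y\} = \{\Neither, \Both\}$, then $w(x, y, u) = y \wedge (x \vee u) = y \wedge u$ by distributivity, since $y \wedge x = \False$. Otherwise $y \wedge \dmneg y = \False$ or $x \vee \dmneg x = \True$ or $x = y$, and in each case $y \wedge \dmneg y \leq x \vee \dmneg x$.
\end{proof}

\section{Minimal clones above \texorpdfstring{$\DMA$}{DMA}}
\label{sec: covers}

We now show that a failure of harmony or persistence always produces one of a few specific functions, and we deduce the main theorem. These functions are given by tables in~\cite[Section~4]{prenosil}. The following description of them is more convenient for us.

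\begin{definition}[The minimal functions] \label{minimal functions}
Each function below takes the value $\False$ at its exceptional tuples and agrees with its underlying term everywhere else.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l | l | l}
  function & underlying term & exceptional tuples \\
  \hline
  $\mnh_{1}(x, y)$ & $y \wedge \dmneg y$ & $(\Neither, \Both)$ \\
  $\mnh_{2}(x, y)$ & $y \wedge \dmneg y$ & $(\Both, \Neither)$ \\
  $\mhnp(x, y, z)$ & $x \wedge y \wedge \dmneg y$ & $(\Neither, \Neither, \Both)$, $(\Both, \Both, \Neither)$ \\
  $\mnp_{1}(x, y, z)$ & $x \wedge y \wedge \dmneg y$ & $(\Neither, \Neither, \Both)$ \\
  $\mnp_{2}(x, y, z)$ & $x \wedge y \wedge \dmneg y$ & $(\Neither, \Neither, \Both)$, $(\Both, \Both, \Neither)$, $(\True, \Both, \Neither)$
\end{tabular}
\end{center}
\end{definition}

Conflation duality acts on these functions by applying $\dual$ to the exceptional tuples. Thus $\mnh_{1}$ and $\mnh_{2}$ are distinct duals of each other, and $\mhnp$ is the only harmonious function of the five. None of the ternary functions is persistent, since each sends $(\Neither, \Neither, \Both)$ to $\False$ and $(\True, \Neither, \Both)$ to $\Neither$. This gives the right-to-left directions of the next two theorems.

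\begin{theorem}[Failure of harmony] \label{non-harmonious}
A clone $\CC \supseteq \DMA$ has a non-harmonious member iff it contains $\mnh_{1}$ or $\mnh_{2}$.
\end{theorem}

\begin{proof}
Let $f \in \CC$ and $f(\tuple{a}) \neq \dual f(\dual \tuple{a})$. We may assume that exactly one of these two elements is true. Indeed, otherwise exactly one is false, so exactly one of $\dual f(\tuple{a})$ and $f(\dual \tuple{a})$ is true, and we replace $\tuple{a}$ by $\dual \tuple{a}$.

Substitute $\True$, $\False$, $x$, or $y$ for the $i$-th argument of $f$ according as $a_{i}$ is $\True$, $\False$, $\Neither$, or~$\Both$. This gives a binary $g \in \CC$ with $g(\Neither, \Both) = f(\tuple{a})$ and $g(\Both, \Neither) = f(\dual \tuple{a})$. By the Masking Lemma, the function
\begin{align*}
  h(x, y) & := w(x, y, g(x, y)) \in \CC
\end{align*}
agrees with $y \wedge \dmneg y$ except possibly at $(\Neither, \Both)$ and $(\Both, \Neither)$, where
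\begin{align*}
  h(\Neither, \Both) & = \Both \wedge f(\tuple{a}), & h(\Both, \Neither) & = \Neither \wedge f(\dual \tuple{a}) = \dual \bigl( \Both \wedge \dual f(\dual \tuple{a}) \bigr).
\end{align*}
If $\dual f(\dual \tuple{a})$ is the true element, these values are $\False$ and $\Neither$, so $h = \mnh_{1}$. If $f(\tuple{a})$ is the true element, they are $\Both$ and $\False$, so $h = \mnh_{2}$.
\end{proof}

\begin{theorem}[Failure of persistence] \label{non-persistent}
A clone $\CC \supseteq \DMA$ has a non-persistent member iff it contains $\mhnp$, $\mnp_{1}$, or $\mnp_{2}$. It has a member which is harmonious and non-persistent iff it contains $\mhnp$.
\end{theorem}

\begin{proof}
Let $f \in \CC$ and $\tuple{a} \sqsubseteq \tuple{c}$ with $f(\tuple{a}) \not\sqsubseteq f(\tuple{c})$. Replacing $f$ by $\dmneg f$ if necessary, we may assume that $f(\tuple{a})$ is false and $f(\tuple{c})$ is not. Each of the nine pairs in $\sqsubseteq$ is the pair of values of a term $p(x, y, z)$ at $(\Neither, \Neither, \Both)$ and $(\True, \Neither, \Both)$:
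\begin{align*}
\begin{array}{c | c c c c c c c c c}
  p & \True & \False & y & z & x & \dmneg x & \dmneg x \vee z & x \wedge z & \dmneg x \vee (x \wedge z) \\
  \hline
  p(\Neither, \Neither, \Both) & \True & \False & \Neither & \Both & \Neither & \Neither & \True & \False & \Neither \\
  p(\True, \Neither, \Both) & \True & \False & \Neither & \Both & \True & \False & \Both & \Both & \Both
\end{array}
\end{align*}
Substitute the term for $\pair{a_{i}}{c_{i}}$ into the $i$-th argument of $f$. This gives a ternary $g \in \CC$ such that $g(\Neither, \Neither, \Both)$ is false and $g(\True, \Neither, \Both)$ is not. Replacing $g$ by $g(x, y, z) \wedge g(\True, y, z)$ keeps these two properties and ensures that $g(\Both, \Both, \Neither) \leq g(\True, \Both, \Neither)$. Now put
\begin{align*}
  h(x, y, z) & := x \wedge w(z, y, g(x, y, z)) \in \CC.
\end{align*}
By the Masking Lemma, $h$ agrees with $x \wedge y \wedge \dmneg y$ unless $\{y, z\} = \{\Neither, \Both\}$, in which case it equals $x \wedge y \wedge g(x, y, z)$. In that case $x \wedge y = \False$ unless $x \in \{\True, y\}$. Hence $h$ can differ from $x \wedge y \wedge \dmneg y$ at only four triples, and at these it equals $y \wedge g(x, y, z)$:
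\begin{align*}
  h(\Neither, \Neither, \Both) & = \False, & h(\True, \Neither, \Both) & = \Neither, & h(\Both, \Both, \Neither) & \leq h(\True, \Both, \Neither) \leq \Both.
\end{align*}
The last two values of $h$ form one of the pairs $\pair{\False}{\Both}$, $\pair{\Both}{\Both}$, $\pair{\False}{\False}$, so $h$ is $\mhnp$, $\mnp_{1}$, or $\mnp_{2}$, respectively. If $f$ is harmonious, then so is $h$, and thus $h = \mhnp$.
\end{proof}

The list in~\cite[Theorem~4.6]{prenosil} also includes the conflation duals of $\mnp_{1}$ and $\mnp_{2}$. These are non-persistent, so that statement follows from Theorem~\ref{non-persistent}.

\begin{theorem}[The three covers] \label{covers}
Every clone which properly contains $\DMA$ includes one of
\begin{align*}
  \CC_{1} & := \Clo{\DMA, \mnh_{1}}, & \CC_{2} & := \Clo{\DMA, \mnh_{2}}, & \CC_{3} & := \Clo{\DMA, \mhnp},
\end{align*}
and none of these three clones includes another.
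\end{theorem}

\begin{proof}
By the Normal Form Lemma, a function outside $\DMA$ is either non-harmonious, or harmonious and non-persistent. The first claim thus follows from Theorems~\ref{non-harmonious} and~\ref{non-persistent}.

All members of $\CC_{3}$ are harmonious, so $\CC_{3}$ includes neither $\CC_{1}$ nor $\CC_{2}$. Since $\CC_{1}$ and $\CC_{2}$ are conflation duals and $\CC_{3}$ is self-dual, it remains to show that $\CC_{1}$ contains neither $\mhnp$ nor $\mnh_{2}$. We use the following expression from~\cite{prenosil}:
\begin{align*}
  \mnh_{1}(x, y) & = y \wedge \dmneg y \wedge s(x), & & \text{where } s(\Neither) = \Neither \text{ and } s(a) = \True \text{ for } a \neq \Neither.
\end{align*}
Thus $\CC_{1} \subseteq \Clo{\DMA, s}$. The function $s$ is persistent, so $\mhnp \notin \CC_{1}$. Next, let
\begin{align*}
  R & := \{ \pair{a}{c} : a \sqsubseteq \dual c \}.
\end{align*}
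Every member of $\DMA$ preserves $R$, being harmonious and persistent. So does $s$, because its range is $\{\True, \Neither\}$ and $\{\True, \Neither\}^{2} \subseteq R$. However, $\pair{\Neither}{\Both}$ and $\pair{\Both}{\Neither}$ lie in $R$, while $\pair{\mnh_{2}(\Neither, \Both)}{\mnh_{2}(\Both, \Neither)} = \pair{\Both}{\False}$ does not. Hence $\mnh_{2} \notin \CC_{1}$.
\end{proof}

\begin{corollary}
The covers of $\DMA$ in the lattice of clones on $\DM$ are exactly the three clones $\CC_{1}$, $\CC_{2}$, $\CC_{3}$.
\end{corollary}

\begin{proof}
They properly contain $\DMA$, as they are incomparable, and by Theorem~\ref{covers} they are the minimal clones which do so.
\end{proof}

\section{Clones containing the discriminator}
\label{sec: discriminator}

We conclude with the lattice described in~\cite[Theorem~5.3]{prenosil}. The \emph{discriminator} $d(x, y, z, u)$ returns $z$ if $x = y$ and $u$ otherwise. Let $\Box$, $\Delta$, and $\Deltanb$ be the $\{\True, \False\}$-valued characteristic functions of $\{\True\}$, $\{\True, \Both\}$, and $\{(\Neither, \Both)\}$. As observed in~\cite{prenosil},
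\begin{align*}
  x \leftrightarrow y & := \Box (x \wedge y) \vee \Box (\dmneg x \wedge \dmneg y) \vee \bigl( \dmneg \Box (x \vee y) \wedge \dmneg \Box (\dmneg x \vee \dmneg y) \bigr)
\end{align*}
is the characteristic function of equality. Since $\Box x = d(x, \True, \True, \False)$ and $d(x, y, z, u) = ((x \leftrightarrow y) \wedge z) \vee (\dmneg (x \leftrightarrow y) \wedge u)$, a clone above $\DMA$ contains $d$ iff it contains $\Box$.

The proper subalgebras of $\DMalg$ are $\Btwo := \{\True, \False\}$, $\Kthree := \{\True, \Neither, \False\}$, and $\Pthree := \{\True, \Both, \False\}$. Let $\dualK \colon \Kthree \to \Pthree$ be the restriction of $\dual$. To preserve a partial map means to preserve its graph, and to preserve a subset means to preserve its identity map.

\begin{definition}[Profiles]
The \emph{profile} of a clone is the set of those items among $\Btwo$, $\Kthree$, $\Pthree$, $\dualK$, $\dual$ which all of its members preserve.
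\end{definition}

The next lemma is a special case of Pixley's description of the term functions of a finite discriminator algebra~\cite{pixley}. We include the proof.

\begin{lemma}[Profile Lemma] \label{profile}
A clone $\CC \supseteq \Clo{\DMA, \Box}$ contains every function which preserves all items in the profile of $\CC$.
\end{lemma}

\begin{proof}
Let $f$ be such a function, of arity $k$, and let $g$ and $h$ range over the finitely many $k$-ary members of $\CC$. For $\tuple{a} \in \DM^{k}$, let $e_{\tuple{a}} \in \CC$ be the meet of all functions $g(\tuple{x}) \leftrightarrow h(\tuple{x})$ with $g(\tuple{a}) = h(\tuple{a})$. It takes values in $\Btwo$, and $e_{\tuple{a}}(\tuple{a}) = \True$.

If $e_{\tuple{a}}(\tuple{c}) = \True$, then $\varphi \colon g(\tuple{a}) \mapsto g(\tuple{c})$ is a well-defined partial map which sends each $a_{i}$ to $c_{i}$ and is preserved by $\CC$. In particular, $\varphi$ is a homomorphism from a subalgebra of $\DMalg$ into $\DMalg$. It fixes $\True$ and $\False$, sends fixpoints of negation to fixpoints of negation, and cannot identify $\Neither$ with $\Both$ because $\Neither \vee \Both = \True$. So $\varphi$ is the identity on a subalgebra, or $\dualK$, or the inverse of $\dualK$, or $\dual$. Therefore $f$ preserves $\varphi$, and $f(\tuple{c}) = \varphi(f(\tuple{a}))$.

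Taking $\tuple{c} = \tuple{a}$ shows that $f(\tuple{a}) = g_{\tuple{a}}(\tuple{a})$ for some $g_{\tuple{a}} \in \CC$. It follows that $f(\tuple{c}) = g_{\tuple{a}}(\tuple{c})$ whenever $e_{\tuple{a}}(\tuple{c}) = \True$. Hence $f = \bigvee_{\tuple{a}} (e_{\tuple{a}} \wedge g_{\tuple{a}}) \in \CC$.
\end{proof}

Below, $\idbton$ sends $\Both$ to $\Neither$ and fixes the other elements, and $\idntob$ is its conflation dual.

\begin{theorem}[The ten discriminator clones]
Exactly ten clones above $\DMA$ contain the discriminator. They have the following generators over $\DMA$ and the following profiles, and they are ordered by reverse inclusion of profiles.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l | l @{\qquad\quad} l | l}
  generators & profile & generators & profile \\
  \hline
  $\Box$ & $\Btwo, \Kthree, \Pthree, \dualK, \dual$ & $\Box, \idntob$ & $\Btwo, \Pthree$ \\
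  $\Box, \Deltanb$ & $\Btwo, \Kthree, \Pthree, \dualK$ & $\Delta, \dual$ & $\Btwo$ \\
  $\dual$ & $\Btwo, \dual$ & $\Box, \Neither$ & $\Kthree$ \\
  $\Delta$ & $\Btwo, \Kthree, \Pthree$ & $\Box, \Both$ & $\Pthree$ \\
  $\Box, \idbton$ & $\Btwo, \Kthree$ & $\Box, \Neither, \Both$ & empty
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By the Profile Lemma, the clones in question are determined by their profiles and ordered as stated. A profile containing $\Kthree$ and $\Pthree$ contains their intersection $\Btwo$. One containing $\dualK$ contains its domain $\Kthree$ and its range $\Pthree$. One containing $\dual$ contains its set of fixpoints $\Btwo$, and if it also contains $\Kthree$ or $\Pthree$, then it contains $\dualK$. This leaves two possible profiles with $\dual$, one with $\dualK$ but without $\dual$, and seven with neither. These are the ten in the table.

Each listed clone contains $\Box$, since $\Box x = x \wedge \dual x = \Delta x \wedge \dmneg \Delta \dmneg x$. Its profile is the intersection of the profiles of its generators, and $\DMA$ preserves all five items. The functions $\Box$, $\Deltanb$, and $\Delta$ take values in $\Btwo$, so they preserve all three subalgebras. Among them $\Box$ is harmonious, $\Deltanb$ is non-harmonious but constant on $\Kthree^{2} \cup \Pthree^{2}$, and $\Delta$ preserves neither $\dualK$ nor $\dual$ because $\Delta \Neither \neq \Delta \Both$. Finally, $\dual$ preserves only $\Btwo$ and $\dual$, the function $\idbton$ only $\Btwo$ and $\Kthree$, and the constant $\Neither$ only $\Kthree$, with $\idntob$ and $\Both$ behaving dually. The profiles are therefore as listed.
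\end{proof}

\begin{thebibliography}{9}

\bibitem{arieli+avron}
O.~Arieli and A.~Avron, \emph{The value of the four values}, Artificial Intelligence \textbf{102} (1998), 97--141.

\bibitem{baker+pixley}
K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for algebraic systems}, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{belnap}
N.~D. Belnap, \emph{A useful four-valued logic}, in: J.~M. Dunn and G.~Epstein (eds.), Modern Uses of Multiple-Valued Logic, Reidel, Dordrecht, 1977.

\bibitem{dunn}
J.~M. Dunn, \emph{Intuitive semantics for first-degree entailments and `coupled trees'}, Philosophical Studies \textbf{29} (1976), 149--168.

\bibitem{karpenko}
A.~S. Karpenko, \emph{Four-valued logics BD and DM4: expansions}, Bull. Sect. Logic \textbf{46} (2017), 33--45.

\bibitem{movsisyan+aslanyan}
Yu.~M. Movsisyan and V.~A. Aslanyan, \emph{De~Morgan functions and free De~Morgan algebras}, Demonstratio Math. \textbf{47} (2014), no.~2, doi:10.2478/dema-2014-0021.

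\bibitem{pixley}
A.~F. Pixley, \emph{The ternary discriminator function in universal algebra}, Math. Ann. \textbf{191} (1971), 167--180.

\bibitem{prenosil}
A.~P\v{r}enosil, \emph{De~Morgan clones and four-valued logics}, Algebra Universalis \textbf{82} (2021). Theorem numbers refer to arXiv:2111.09830.

\end{thebibliography}

\end{document}
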